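\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hess}{Hess}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}

\title[$\QQ$-Fano threefolds and the universal quadric]
{On deformations of $\QQ$-Fano threefolds and the universal quadric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Sano's theorem that every $\QQ$-Fano $3$-fold deforms to a $3$-fold whose singularities are quotient singularities or of type $A_{1,2}/4$. We also reprove his determination of the terminal singularities whose coboundary map is zero. The mixed Hodge theory of the singularity is replaced by a cup product with one class on the universal quadric surface.
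\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The ground field is $\CC$, and cohomology is taken in the analytic topology.

\subsection{Deforming the singularities of a $\QQ$-Fano $3$-fold}

A projective $3$-fold $X$ is called \emph{$\QQ$-Fano} if it is terminal and $-K_X$ is ample. A conjecture of Alt{\i}nok, Brown and Reid \cite[4.8.3]{ABR} predicts that $X$ has a \emph{$\QQ$-smoothing}, a deformation whose general fiber has only quotient singularities. This was proved by Namikawa \cite{Nam} in the Gorenstein case, by Minagawa \cite{Min} for Fano index one, and by Sano \cite{S1} when all the singularities are ordinary (see Section \ref{sec:local}). Sano then treated arbitrary terminal singularities, except for the \emph{$A_{1,2}/4$-singularity}
\[
(x^2+y^2+z^3+u^2=0)/\ZZ_4\subset\CC^4/\ZZ_4(1,3,2,1).
\]
Our purpose is to give a simpler proof of his result.

\begin{thm}[{\cite[Theorem 1.1]{S2}}]\label{thm:main}
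Every $\QQ$-Fano $3$-fold $X$ has a deformation $\cX\to\Delta$ over a disc such that, for $t\ne0$, the fiber $\cX_t$ is a $\QQ$-Fano $3$-fold whose singular points are all quotient singularities or $A_{1,2}/4$-singularities.
\end{thm}

The local result behind it concerns a coboundary map $\phi_U$, defined in \eqref{eq:tau} on the first order deformations of a terminal germ $U$. We reprove this as well.

\begin{thm}[\cite{S2}]\label{thm:local}
Among the $3$-fold terminal germs $U$ other than quotient singularities, the $A_{1,2}/4$-singularity is characterized by the condition $\phi_U=0$.
\end{thm}

We do not decide whether the $A_{1,2}/4$-singularities can be removed from Theorem \ref{thm:main}.

\subsection{Methods of the proof and earlier work}

In \cite{S2}, the non-vanishing of $\phi_U$ rests on a theorem and a dimension inequality of Namikawa and Steenbrink \cite{NS}, obtained from the mixed Hodge theory of the singularity. The vanishing for $A_{1,2}/4$ rests on Steenbrink's formulas for the Hodge numbers of the Milnor fiber \cite{St97}. Theorem \ref{thm:main} is then deduced from \cite{S1}, which needs a separate proof of unobstructedness and improves the singularities repeatedly along a stratification of their Kuranishi spaces. The later treatments of Gorenstein varieties by Friedman and Laza \cite{FL} and Tenie \cite{Ten} also use the Hodge theory of the singularity.

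We use none of these non-vanishing, unobstructedness or smoothing results. The new step is Proposition \ref{prop:key}. Let $(f=0)\subset\CC^4$ be the index one cover, and suppose that $f\in I^2$ for a parameter ideal $I$. The proposition says that a deformation $f+th$ can be killed by the coboundary map only if $h\in I$. The reason is that writing $f$ as a quadratic form in four generators of $I$ maps a resolution to the universal quadric in $\PP^3$. Three monomial ideals $I$ cover every non-quotient terminal singularity except $A_{1,2}/4$.

To pass from local to global deformations we keep the strategy of \cite{Nam, Min, S1}, which applies a vanishing theorem on a resolution of $X$ or of a cyclic cover. One Mayer--Vietoris sequence gives both the lifting statement and unobstructedness. (For other derivations of unobstructedness from vanishing theorems, see \cite{Nam, S3, FL, Ten}.) We then inspect the general fiber of the Kuranishi family, so no iteration is needed.

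Besides the classification of terminal singularities and standard facts on resolutions, residues and deformations, we use the following two vanishing theorems.

\begin{thm}\label{thm:van}
Let $\nu\colon\tilde Y\to Y$ be a projective resolution of a $3$-fold.
\begin{enumerate}
\item[(i)] \textup{(Grauert--Riemenschneider \cite{GR})} We have $R^k\nu_*\Omega^3_{\tilde Y}=0$ for $k>0$. Here $Y$ may be the germ of an isolated singularity.
\item[(ii)] \textup{(Guill\'en--Navarro Aznar--Puerta--Steenbrink \cite[Theorem 2]{St85})} Let $Y$ be projective and $L$ an ample line bundle on $Y$. Assume that $\nu$ is an isomorphism outside a closed subset of $Y$ whose reduced preimage $F$ is an SNC divisor. Then
\[
H^k(\tilde Y,\Omega^j_{\tilde Y}(\log F)(-F)\otimes\nu^*L)=0\qquad(j+k>3).
\]
\end{enumerate}
\end{thm}

\section{Calculation of coboundary maps by quadrics}\label{sec:local}

Let $(U,p)$ be a $3$-fold terminal germ, and write $U=V/G$ with $V$ its index one cover. By the classification \cite{Mori, Reid}, $V=(f=0)$ is a hypersurface in a small ball $B\subset\CC^4$, smooth outside $0$. The cyclic group $G$ acts linearly on $B$ and freely on $V\setminus\{0\}$, and $f$ is semi-invariant with a character $\chi$. Moreover, one of the following holds.
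\begin{itemize}
\item (\emph{Ordinary case}) $\chi$ is trivial.
\item (\emph{Non-ordinary case}) $G=\ZZ_4$ acts on $x,y,z,u$ with weights $1,3,2,1$, and $f=x^2+y^2+g(z,u)$ has weight $2$, with $g\in(z,u)^2$.
\end{itemize}
Write $B',V',U'$ for the punctured spaces and $\fm$ for the maximal ideal of $\cO_{\CC^4,0}$. The residue $\omega$ of $dx\wedge dy\wedge dz\wedge du/f$ generates $\omega_V$, and $G$ acts on it by a faithful character.

For a function $h$, let $\varepsilon_h\in H^1(V',\Theta_{V'})$ be its image under the connecting map of
\begin{equation}\label{eq:normal}
0\to\Theta_{V'}\to\Theta_B|_{V'}\xrightarrow{df}\cO_{V'}\to0.
\end{equation}
This is the Kodaira--Spencer class of $(f+th=0)$. Since $V$ and $U$ have depth $3$, their spaces of first order deformations are (cf.\ \cite{Sch})
\begin{gather*}
T^1_V=H^1(V',\Theta_{V'})\simeq\cO_{\CC^4,0}/(f,\partial f),\qquad \varepsilon_h\leftrightarrow h,\\
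T^1_U=H^1(U',\Theta_{U'})=(T^1_V)^G=\{\varepsilon_h\mid h\text{ has character }\chi\},
\end{gather*}
where $\partial f$ stands for the four partial derivatives.

Take a $G$-equivariant resolution $\nu\colon\tilde V\to V$ which is an isomorphism over $V'$ and for which $F=\nu^{-1}(0)_{\rm red}$ is an SNC divisor. As $\Theta_{V'}=\Omega^2_{V'}(-K_{V'})$, local cohomology gives coboundary maps
\begin{equation}\label{eq:tau}
\tau_V\colon T^1_V\to H^2_F(\tilde V,\Omega^2_{\tilde V}(\log F)(-F-\nu^*K_V)),\qquad \phi_U:=\tau_V|_{T^1_U}.
\end{equation}
Thus $\tau_V(\varepsilon)=0$ exactly when the contraction $\varepsilon\lrcorner\,\omega\in H^1(V',\Omega^2_{V'})$ extends to a class in $H^1(\tilde V,\Omega^2_{\tilde V}(\log F)(-F))$. It is standard that this group, with its restriction map to $V'$, is independent of $\nu$ (cf.\ \cite{St97, FL}). The independence is needed only for showing that $\phi_U=0$ for $A_{1,2}/4$, and not for Theorem \ref{thm:main}.

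\begin{prop}\label{prop:key}
Let $I=(s_1,s_2,s_3,s_4)\subset\cO_{\CC^4,0}$ be an $\fm$-primary ideal such that $f\in I^2$. If $\tau_V(\varepsilon_h)=0$, then $h\in I$.
\end{prop}

\begin{proof}
Let $P=\CC^{10}\times\PP^3$, with coordinates $(\alpha_{ij})_{i\le j}$ and $[\xi_1:\dots:\xi_4]$, and let $Q\subset P$ be the zero locus of $q=\sum\alpha_{ij}\xi_i\xi_j$. It is a vector bundle over $\PP^3$, hence smooth. The sequences
\begin{equation}\label{eq:Q}
\begin{gathered}
0\to\cO_Q(-2)\xrightarrow{dq}\Omega^1_P|_Q\to\Omega^1_Q\to0,\\
0\to\cO_P(-4)\xrightarrow{q}\cO_P(-2)\to\cO_Q(-2)\to0
\end{gathered}
\end{equation}
have connecting maps
\[
H^1(Q,\Omega^1_Q)\to H^2(Q,\cO_Q(-2))\to H^3(P,\cO_P(-4)).
\]
Both are surjective. Indeed, $\Omega^1_P$ is the pull-back of $\cO_{\PP^3}^{\oplus10}\oplus\Omega^1_{\PP^3}$, so the Euler sequence gives $H^2(\Omega^1_P)=H^3(\Omega^1_P(-2))=0$. Hence $H^2(\Omega^1_P|_Q)=0$, and also $H^3(\cO_P(-2))=0$. Choose $\kappa\in H^1(Q,\Omega^1_Q)$ mapping to the \v Cech class $[1/(\xi_1\xi_2\xi_3\xi_4)]$.

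Shrink $B$ so that $f=\sum_{i\le j}a_{ij}s_is_j$ on $B$ and the $s_i$ have no common zero in $B'$. Define
\[
\gamma=\bigl((a_{ij}),[s_1:s_2:s_3:s_4]\bigr)\colon B'\to P.
\]
Trivialize $\gamma^*\cO_P(1)$ by $\gamma^*\xi_i=s_i$. Then $\gamma^*q=f$. So $\gamma(V')\subset Q$, and pull-back maps the sequences \eqref{eq:Q} to
\begin{gather*}
0\to\cO_{V'}\xrightarrow{df}\Omega^1_B|_{V'}\to\Omega^1_{V'}\to0,\\
0\to\cO_{B'}\xrightarrow{f}\cO_{B'}\to\cO_{V'}\to0.
\end{gather*}
The first of these is dual to \eqref{eq:normal}, so its connecting map is the cup product with $\pm\varepsilon_1$. Let $\delta\colon H^2(V',\cO_{V'})\to H^3(B',\cO_{B'})$ be the connecting map of the second. By naturality and $\varepsilon_h=h\varepsilon_1$,
\begin{equation}\label{eq:cup}
\delta(\varepsilon_h\cup\gamma^*\kappa)=\pm\left[\frac{h}{s_1s_2s_3s_4}\right].
\end{equation}

Now assume that $\tau_V(\varepsilon_h)=0$. Then $\varepsilon_h\lrcorner\,\omega$ extends to $H^1(\tilde V,\Omega^2_{\tilde V})$. This last property persists under further blow-ups over $0$, so we may assume that $I\cO_{\tilde V}$ is invertible. Then $\gamma|_{V'}$ extends to a morphism $\tilde V\to Q$, and $\gamma^*\kappa$ extends to $H^1(\tilde V,\Omega^1_{\tilde V})$. Therefore
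\[
(\varepsilon_h\cup\gamma^*\kappa)\,\omega=\pm(\varepsilon_h\lrcorner\,\omega)\wedge\gamma^*\kappa
\]
extends to $H^2(\tilde V,\Omega^3_{\tilde V})$. This group is zero by Theorem \ref{thm:van}(i), as $V$ is Stein. So the class \eqref{eq:cup} vanishes.

It follows that the Grothendieck residue of $hk\,dx\wedge dy\wedge dz\wedge du/(s_1s_2s_3s_4)$ is zero for every polynomial $k$. The residue pairing on $\cO_{\CC^4,0}/I$ is nondegenerate \cite[Chapter 5, \S1]{GH}, and so $h\in I$.
\end{proof}

\begin{rem}
For a node, with $I=\fm$ and constant $a_{ij}$, the class $\gamma^*\kappa$ is a multiple of the pull-back of the class of a ruling on a smooth quadric surface. The proof can thus be seen as an extension of Friedman's treatment of nodes by small resolutions \cite{Fr}. Pairing $1$-forms with $2$-forms is an explicit form of the duality used in \cite{NS}.
\end{rem}

We shall apply the proposition in three cases.
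\begin{equation}\label{eq:table}
\begin{array}{c|l|c|c}
 & \text{singularity} & I & h\\ \hline
\text{(a)} & \text{ordinary, $V$ singular} & \fm & 1\\
\text{(b)} & \text{non-ordinary, $z^3$ does not occur in $g$} & (x,y,z^2,u) & z\\
\text{(c)} & \text{non-ordinary, $u^2$ does not occur in $g$} & (x,y,z,u^3) & u^2
\end{array}
\end{equation}
In each row, $h$ has character $\chi$, $h\notin I$, and $f\in I^2$. To check the last assertion in (b) and (c), note that a monomial $z^iu^j$ of $g$ is different from $z$ and satisfies $2i+j\equiv2 \pmod 4$. Hence
\[
g\in(z^5,u^2)\subset(z^2,u)^2\ \text{ in (b)},\qquad
g\in(z^3,z^2u^2,zu^4,u^6)\subset(z,u^3)^2\ \text{ in (c)}.
\]

The next lemma identifies the remaining case. For a germ $e$ of weight $2$ under $\ZZ_4(1,3,2,1)$, let $c_1(e)$ and $c_3(e)$ be its coefficients of $z$ and $z^3$. Let $H(e)$ be its Hessian determinant at $0$ in the variables $x,y,u$.

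\begin{lem}\label{lem:normal}
The germ $(e=0)/\ZZ_4$ is a quotient singularity if $c_1(e)\ne0$. It is an $A_{1,2}/4$-singularity if $c_1(e)=0$ and $c_3(e)H(e)\ne0$.
\end{lem}

\begin{proof}
In the first case $(e=0)$ is smooth. The second is the equivariant Morse lemma, whose proof we recall. Since $e$ is even in $v=(x,y,u)^{T}$, we have
\[
e=z^3k(z^2)+v^{T}Mv,\qquad M=\int_0^1(1-\lambda)(\Hess_ve)(\lambda v,z)\,d\lambda,
\]
with $k(0)\neq0$ and $M(0)$ invertible. The coordinates $z'=z\,k(z^2)^{1/3}$ and $v'=(M(0)^{-1}M)^{1/2}v$ have the same weights as $z$ and $v$, and $e=z'^3+v'^{T}M(0)v'$. The last term is a nondegenerate form in $x',u'$ plus a nonzero multiple of $y'^2$. A linear change preserving the weights makes it a sum of three squares.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
As $U$ is not a quotient singularity, $V$ is singular. In cases (a), (b) and (c), Proposition \ref{prop:key} gives $\phi_U(\varepsilon_h)\ne0$. Otherwise $U$ is non-ordinary and both $z^3$ and $u^2$ occur in $g$, so $U$ is an $A_{1,2}/4$-singularity by Lemma \ref{lem:normal}.

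Conversely, let $U$ be an $A_{1,2}/4$-singularity, and write $f=x_1^2+x_2^2+x_3^2+z^3$. Then $T^1_V=\CC[z]/(z^2)$ and $T^1_U=\CC\varepsilon_z$. Choose $\tilde V$ so that $[x_1:x_2:x_3]$ is a morphism $\tilde V\to\PP^2$, and let $W_1,W_2,W_3$ be the preimages of the standard charts. On $W_i\setminus F$, the vector field $(z/2x_i)\,\partial/\partial x_i$ lifts $z$ in \eqref{eq:normal}. Hence $\varepsilon_z\lrcorner\,\omega$ is represented by the cocycle
\[
\beta_{ij}=\pm\frac{z\,dz\wedge dx_k}{4x_ix_j}
=\pm\frac{z^2x_k}{4x_ix_j}\cdot\frac{dz}{z}\wedge\frac{dx_k}{x_k},
\qquad\{i,j,k\}=\{1,2,3\}.
\]
Along a component of $F$ meeting $W_i\cap W_j$, we have $0<n:=\ord x_i=\ord x_j\le\ord x_k$. The equation $f=0$ gives $3\ord z\ge2n$. So $z^2x_k/(x_ix_j)$ has order at least $n/3>0$.

Thus $\beta_{ij}$ is a section of the locally free sheaf $\Omega^2_{\tilde V}(\log F)(-F)$ outside a subset of codimension two in $W_i\cap W_j$, and hence on all of $W_i\cap W_j$. The cocycle extends to $\tilde V$, and $\phi_U=0$.
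\end{proof}

\section{Application to $\QQ$-Fano $3$-folds}

We begin with two standard facts on deformations.

First, let $U=V/G$ be as in Section \ref{sec:local}, and choose functions $h_j$ of character $\chi$ giving a basis of $T^1_U$. The family $(f+\sum t_jh_j=0)/G$ has a smooth base and a bijective Kodaira--Spencer map, so it is semi-universal. Hence the germ $U$ is unobstructed, and each of its deformations has the form
\begin{equation}\label{eq:family}
(\Phi(w,t)=0)/G,\qquad \Phi(w,0)=f(w),
\end{equation}
where $w\in B$, $t$ is the parameter, and $\Phi$ has character $\chi$.

Second, let $X$ be a terminal $3$-fold and $\iota\colon X'\hookrightarrow X$ its smooth locus. The singular points have depth $3$, so $\iota_*\cO_{X'}=\cO_X$ and $R^1\iota_*\cO_{X'}=0$. By induction on the length of the base, $\iota_*$ takes a deformation of $X'$ over an Artin ring to one of $X$, and is inverse to restriction (cf.\ \cite{Sch}, \cite[Section 2.1]{S3}). In particular, $T^1_X=H^1(X',\Theta_{X'})$.

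\begin{prop}\label{prop:global}
Let $X$ be a $\QQ$-Fano $3$-fold, and let $U_i=V_i/G_i$ be small disjoint Stein neighborhoods of its singular points.
\begin{enumerate}
\item[(i)] The restriction map $T^1_X\to\bigoplus_iT^1_{U_i}/\Ker\phi_{U_i}$ is surjective.
\item[(ii)] The Kuranishi space of $X$ is smooth.
\end{enumerate}
\end{prop}

\begin{proof}
For $m$ sufficiently divisible, take a smooth $D\in|{-}mK_X|$ disjoint from $\Sing X$, and shrink the $U_i$ to avoid $D$. Let
\[
\pi\colon Y=\Spec\bigoplus_{j=0}^{m-1}\cO_X(jK_X)\to X
\]
be the cyclic cover branched along $D$, with group $\Gamma=\ZZ_m$. Then $Y'=\pi^{-1}(X')$ is smooth, and $\pi^{-1}(U_i)$ is a disjoint union of copies of $V_i$, each with stabilizer $G_i$. So $L=(\pi^*\cO_X(-K_X))^{\vee\vee}$ is a $\Gamma$-linearized ample line bundle, equal to $\cO(-K_{V_i})$ on each copy.

Take an equivariant resolution $\nu\colon\tilde Y\to Y$ which is an isomorphism over $Y'$ and for which $F=\tilde Y\setminus Y'$ is an SNC divisor. Put
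\[
\cE=\Omega^2_{\tilde Y}(\log F)(-F)\otimes\nu^*L.
\]
We have $H^2(\tilde Y,\cE)=0$ by Theorem \ref{thm:van}(ii). Invariant holomorphic forms on $Y'$ descend to holomorphic forms on $X'$, so $(\pi_*(\cE|_{Y'}))^\Gamma=\Omega^2_{X'}(-K_{X'})=\Theta_{X'}$.

Let $N\subset\tilde Y$ be the preimage of $\bigcup U_i$. The invariant part of the Mayer--Vietoris sequence of $\cE$ for $\tilde Y=Y'\cup N$ shows that
\[
H^k(X',\Theta_{X'})\oplus H^k(N,\cE)^\Gamma\to\bigoplus_iH^k(U_i',\Theta_{U_i'})
\]
is surjective for $k=1$ and injective for $k=2$. By \eqref{eq:tau}, the image of $H^1(N,\cE)^\Gamma$ is $\bigoplus\Ker\phi_{U_i}$. This proves (i).

For (ii), take a deformation of $X$ over an Artin ring, and a small extension of that ring with one-dimensional kernel. The obstruction to lifting the induced deformation of $X'$ lies in $H^2(X',\Theta_{X'})$. The germs $U_i$ are unobstructed, so the obstruction restricts to zero on each $U_i'$ once the $U_i$ are small enough. It is therefore zero, by the injectivity for $k=2$. Applying $\iota_*$ gives a lifting for $X$.
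\end{proof}

\begin{cor}\label{cor:lift}
Let $U$ be the germ of a $\QQ$-Fano $3$-fold $X$ at a point belonging to one of the rows of \eqref{eq:table}, and let $I,h$ be as in that row. Let $\cX\to(S,0)$ be a deformation of $X$ with $S$ smooth and $T_0S\to T^1_X$ surjective, written near the point as in \eqref{eq:family}. Then there is $\theta\in T_0S$ such that
\[
(\partial_\theta\Phi)(\,\cdot\,,0)\equiv h\pmod I.
\]
\end{cor}

\begin{proof}
The image of $\theta$ in $T^1_U$ is $\varepsilon_{\partial_\theta\Phi}$. By Proposition \ref{prop:global}(i) we can choose $\theta$ with $\varepsilon_{\partial_\theta\Phi-h}\in\Ker\phi_U$. Now apply Proposition \ref{prop:key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\cX\to(S,0)$ be the Kuranishi family of $X$ \cite{Gra}. By Proposition \ref{prop:global}(ii), we may take $S$ to be a ball. After shrinking it, the following hold.
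\begin{itemize}
\item The family is smooth outside finitely many charts of the form \eqref{eq:family}, one for each singular point of $X$.
\item In each chart, the set $\Sigma=(\Phi=\partial_w\Phi=0)\subset B\times S$ is finite over $S$, and so is the set of points of $(\Phi=0)$ with nontrivial stabilizer. Indeed, both meet $t=0$ at most in the origin.
\item Every fiber $\cX_t$ is $\QQ$-Fano. Indeed, $K_{\cX/S}$ is $\QQ$-Cartier by \eqref{eq:family}, ampleness is open, and small deformations of terminal singularities are terminal \cite[Chapter VI, \S5]{Nak}.
\item The map $T_tS\to T^1_{\cX_t}$ is surjective for every $t$, by openness of versality \cite{Bin}.
\end{itemize}
It suffices to show that, in each chart, $\cX_t$ has only the permitted singularities for $t$ outside a proper analytic subset of $S$. We can then restrict the family to a disc through $0$ whose other points avoid these subsets. Fix a chart.

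\smallskip
({\bf Step 1}) Let $Z$ be an irreducible component of $\Sigma$. In the non-ordinary case, assume that $Z\ne\{0\}\times S$. We claim that $Z$ does not map onto $S$.

Suppose that it does. Over some open subset of $S$, it then has a holomorphic section $t\mapsto w(t)$, with $w(t)\ne0$ in the non-ordinary case. Differentiating $\Phi(w(t),t)=0$ and using $\partial_w\Phi=0$ on $Z$, we get
\begin{equation}\label{eq:section}
(\partial_\theta\Phi)(w(t),t)=0\qquad\text{for all }\theta\in T_tS.
\end{equation}
Fix such a $t$, and let $G'\subset G$ be the stabilizer of $w(t)$. It acts freely on a punctured neighborhood of $w(t)$ in $(\Phi(\,\cdot\,,t)=0)$. It acts on the residue $3$-form by the same faithful character as for $t=0$. So this singular hypersurface germ is the index one cover of the corresponding point of $\cX_t$.

Moreover, $\chi$ is trivial on $G'$, because $G'\subset\ZZ_2$ in the non-ordinary case. Thus the point belongs to case (a). Corollary \ref{cor:lift}, applied to $\cX_t$, gives $\theta\in T_tS$ with $(\partial_\theta\Phi)(w(t),t)=1$. This contradicts \eqref{eq:section} and proves the claim.

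Hence, for $t$ outside a proper analytic subset, $(\Phi(\,\cdot\,,t)=0)$ is smooth, except possibly at the origin in the non-ordinary case. Its smooth points give at worst quotient singularities of $\cX_t$.

\smallskip
({\bf Step 2}) It remains to examine the origin in the non-ordinary case. Evaluating $c_1,c_3,H$ on $\Phi(\,\cdot\,,t)$ gives three holomorphic functions on $S$.

If $c_3(0)=0$, we are in case (b). Corollary \ref{cor:lift} gives $\theta\in T_0S$ with $\partial_\theta\Phi\equiv z$ modulo $(x,y,z^2,u)$, and so $\partial_\theta c_1=1$. Thus $c_1$ and $c_3$ are not both identically zero.

If $H(0)=0$, we are in case (c), and the Hessian matrix of $f$ at $0$ in $x,y,u$ is $\operatorname{diag}(2,2,0)$. Corollary \ref{cor:lift} gives $\theta\in T_0S$ with $\partial_\theta\Phi\equiv u^2$ modulo $(x,y,z,u^3)$, and so $\partial_\theta H=8$. Thus $H$ is not identically zero.

Consequently, either $c_1\not\equiv0$, or else $c_1\equiv0$ and $c_3H\not\equiv0$. By Lemma \ref{lem:normal}, for $t$ outside a proper analytic subset, the origin gives a quotient singularity in the first case and an $A_{1,2}/4$-singularity in the second.
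\end{proof}

\end{document}
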